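# Fisher meets Lindahl in markets with both private and public goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Zheng showed that a market with only public goods is equivalent to a Fisher market. They asked whether the same holds for markets with both private and public goods. We prove that it does, under the same assumptions on utilities. With $k$ private and $m$ public goods, each agent is replaced by $2\min(k,m)+2$ Fisher buyers. For agent-by-agent reductions with tame utilities, this number is optimal to within one when $|k-m|\ge2$, and to within three always. Among smooth homogeneous utilities, we characterize those for which one buyer suffices. We also prove an $O(1/t)$ rate for proportional response in mixed markets with gross substitutes. The rate was open even for public goods alone.

## 1. Setting and known results

For a nonnegative vector $v$, let $|v|$ be the sum of its coordinates. Write $v\gg0$ if all coordinates are positive. Let
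$$D_u(\pi,\beta)=\operatorname{argmax}\{u(a):a\ge0,\ \pi\cdot a\le\beta\}.$$
A utility is *admissible* if it is nonnegative, continuous, nondecreasing, locally nonsatiated and quasi-concave. This is Assumption 1 of Tao and Zheng [TZ]. We often use the following standard fact.

**(L)** If $u$ is locally nonsatiated and $a\in D_u(\pi,\beta)$, then $\pi\cdot a=\beta$, and $u(a')\ge u(a)$ implies $\pi\cdot a'\ge\beta$.

A *mixed market* has a set $K$ of $k$ private goods in unit supply and a set $M$ of $m$ public goods of unit cost. Put $G=K\sqcup M$, $N=k+m$ and $r=\min(k,m)$. Agent $i$ has a budget $B_i>0$ and an admissible utility $u_i(x,y)$. Put $B=\sum_iB_i$.

An *equilibrium* consists of nonnegative private prices $p$, a public allocation $y$, private bundles $x_i$ and personalized prices $q_i$, such that:

- $(x_i,y)\in D_{u_i}((p,q_i),B_i)$ for every $i$;
- $\sum_ix_i\le\mathbf1$, with equality where $p_j>0$;
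- $\sum_iq_i\le\mathbf1$, with equality where $y_j>0$.

This is Fisher equilibrium when $m=0$ and Lindahl equilibrium when $k=0$. Write $P=(p,y)$ and $z_i=(x_i,q_i)$, and let
$$Z_i(P)=\{(x,q)\ge0:(x,y)\in D_{u_i}((p,q),B_i)\}.$$
This is the *mixed demand* of consumer theory [Ch]. The equilibrium conditions become
$$z_i\in Z_i(P),\qquad \sum_iz_i\le\mathbf1,\qquad P\cdot\Big(\mathbf1-\sum_iz_i\Big)=0.\tag{1}$$
By (L), they imply $|P|=B$.

**Duality.** The main theorem of [TZ, Theorem 2] covers $k=0$. There $Z_i$ is the ordinary demand of a dual utility $\tilde u_i$, so (1) describes a Fisher equilibrium. A related duality appears in Ruys [Ru]. Whether mixed markets reduce to Fisher markets is posed as an open question in [TZ, Section 8]. Foley's reduction [Fo] handles mixed economies, but it needs a producer or equal-consumption constraints, so its output is not a Fisher market. Later work studies the complexity of public goods markets [PV] and public bads [CEPS]. To my knowledge, the mixed question has remained open.

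**Dynamics.** For gross substitutes utilities and $m=0$, Cheung, Cole and Tao [CCT] proved that proportional response converges, with an $O(1/t)$ rate for average prices. For $k=0$, [TZ, Theorem 6] proves convergence. That paper gives rates for CES utilities and leaves the rate for general gross substitutes open.

## 2. Results

A *household* $\mathcal H$ consists of:

- finitely many *internal goods*, with positive supplies;
- an extra supply vector in $\mathbb R^G_+$;
- finitely many buyers, each with a fixed positive budget and a locally nonsatiated utility over $G$ and the internal goods.

A *state* of $\mathcal H$ at prices $P\in\mathbb R_+^G$ is a choice of internal prices and optimal bundles under which the internal goods clear. That is, their demand is at most their supply, with equality at positive prices. The *net demand* of the state is the total demand on $G$ minus the extra supply. Let $Z_{\mathcal H}(P)$ be the set of net demands of states at $P$.

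Households $\mathcal H_1,\dots,\mathcal H_n$, together with one unit of each good in $G$, form an ordinary Fisher market $\mathcal F$. It has no production and no side constraints.

**Theorem 1 (mixed markets are Fisher markets).** *Fix $\bar B\ge\max(B,N)$. For each agent $i$ there is an explicit household $\mathcal H_i$, depending only on $u_i$, $B_i$ and $\bar B$, with $2r+2$ buyers and $r+1$ internal goods, such that:*

1. *For every equilibrium $(P,(z_i))$ of the mixed market, $\mathcal F$ has an equilibrium with prices $P$ on $G$ and net demands $z_i$.*
2. *From every equilibrium of $\mathcal F$, with prices $P$ on $G$ and net demands $\zeta_i$, one can read off an equilibrium $(P,(z_i))$ of the mixed market. Here $z_i\le\zeta_i$, with equality wherever $P_j>0$.*
3. *$Z_{\mathcal H_i}(P)\cap[0,1]^G=Z_i(P)\cap[0,1]^G$ for all $P\in(0,1]^G$.*

*One buyer has utility $u_i$ or $\tilde u_i$. The others have concave admissible utilities that depend only on $r$ and $\bar B$. If $r=0$, the first buyer alone suffices, with no internal goods.*

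The case $k=0$ is the main theorem of [TZ].

Say that a household *represents* an agent if property 3 holds. Call a household *tame* if its utilities are definable in an o-minimal expansion of the real field. By Wilkie's theorem [Wi], this covers all utilities given by finite formulas in arithmetic, real powers, exp, log, sup and inf. The household of Theorem 1 is tame whenever $u_i$ is given by such a formula.

**Theorem 2 (lower bound).** *Let $r\ge1$. There is an agent with a concave piecewise-linear admissible utility such that every tame household representing her has at least*
$$2r-1+\min(|k-m|,2)$$
*buyers, however many internal goods it uses.*

Call a utility *homogeneous* if it is continuous, concave, nondecreasing, homogeneous of degree one and not identically zero. Call $u$ *separable* if $u(x,y)=F(f(x),g(y))$ with $F,f,g$ homogeneous. All linear, Leontief, Cobb–Douglas and CES utilities are separable.

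**Theorem 3 (when one buyer suffices).** *Let $k,m\ge1$, and consider an agent with utility $u$, budget $\beta$ and mixed demand $Z$.*

1. *If $u$ is separable, there is an admissible $w$ with $D_w(P,\beta)=Z(P)$ for all $P\ge0$. Hence a mixed market of separable agents is equivalent to a Fisher market with the same agents, goods and budgets.*
2. *Conversely, let $u$ be homogeneous, and smooth with $\nabla u\gg0$ on the open orthant. If some locally nonsatiated $w$ satisfies $Z(P)\subseteq D_w(P,\beta)$ for all $P\gg0$, then $u$ is separable.*

For the last result we use the assumptions of [CCT] and [TZ, Theorem 6]. Each $u_i$ is strictly increasing, strictly concave, and differentiable on the open orthant. The demand for a good does not fall when other prices rise (*gross substitutes*) or when the budget rises (*normality*).

*Proportional response* starts from bids $b^0_{ij}=B_i/N$. In round $t$, set
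$$p_j^t=\sum_ib^t_{ij},\quad x_{ij}^t=b^t_{ij}/p_j^t\quad(j\in K),\qquad y_j^t=\sum_ib_{ij}^t\quad(j\in M).$$
Agent $i$ receives $a_i^t=(x_i^t,y^t)$. This bundle is optimal for her at the prices
$$\pi_i^t=B_i\,\frac{\nabla u_i(a_i^t)}{a_i^t\cdot\nabla u_i(a_i^t)}\gg0,$$
and she next bids $b_{ij}^{t+1}=\pi_{ij}^ta_{ij}^t$. For $m=0$ and $k=0$ these are the dynamics of [CCT] and [TZ], respectively.

**Theorem 4 (convergence rate).** *Fix an equilibrium with bundles $a_i^*=(x_i^*,y^*)$, prices $\pi_i^*=(p^*,q_i^*)$ and spending $b_{ij}^*=\pi^*_{ij}a^*_{ij}$. Define the spending-weighted squared relative price error*
$$\mathcal E_t=\frac1B\sum_{i,j}(b_{ij}^{t+1}+b_{ij}^*)\left(\frac{\pi_{ij}^t-\pi_{ij}^*}{\max(\pi_{ij}^t,\pi_{ij}^*)}\right)^2 .$$
*Then*
$$\sum_{t\ge0}\Big[\frac{B}{4N}\,\mathcal E_t+\sum_{j\in K}\Big(p_j^*\log\frac{p_j^*}{p_j^t}-p_j^*+p_j^t\Big)\Big]\le B\log N .$$
*In particular, the average error over the first $t$ rounds is at most $4N\log N/t$. Moreover, $a_i^t\to a_i^*$ for every $i$.*

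The bound does not depend on the utilities. No such bound can hold for allocations. For one agent with $u=2^{1-\alpha}y_1^\alpha+y_2^\alpha$ and $0<\alpha<1$, the dynamics give $y_1^t/y_2^t=2^{1-\alpha^t}$. This converges arbitrarily slowly as $\alpha\to1$.

## 3. Proof of Theorem 1

### 3.1 The main buyer

For a budget $\beta$, the dual utility is $\tilde u(\pi)=1/\sup\{u(a):a\ge0,\ \pi\cdot a\le\beta\}$, with $1/\infty=0$. We use [TZ, Lemma 1]: for admissible $u$,
$$a\in D_u(\pi,\beta)\iff\pi\in D_{\tilde u}(a,\beta).$$
The function $\tilde u$ is nondecreasing. It is also locally nonsatiated. Indeed, if $\pi'\gg\pi$, a bundle optimal at $\pi'$ costs less than $\beta$ at $\pi$, so $\tilde u(\pi')>\tilde u(\pi)$.

If $m\le k$, put $T=M$ and $w_i=u_i$. Otherwise put $T=K$ and $w_i=\tilde u_i$. Let $O=G\setminus T$. In both cases $T$ has $r$ elements and
$$z\in Z_i(P)\iff(z_O,P_T)\in D_{w_i}((P_O,z_T),B_i).\tag{2}$$
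If $r=0$, then (2) proves the theorem. Assume $r\ge1$.

The *main buyer* has budget $B_i$ and utility $w_i$ on $O\cup T'$. Here $T'=\{j':j\in T\}$ is an internal copy of $T$. In view of (2), we want the other buyers, called *brokers*, to leave her $P_j$ units of each $j'$. We also want their net purchase of each $j\in T$ to equal the price of $j'$.

### 3.2 The brokers

We adapt Mantel's decomposition of excess demand functions [Ma]. Mantel's traders own endowments, whereas Fisher buyers have fixed budgets. We bridge this difference with one more internal good $s$.

Let $J=T\sqcup T'\sqcup\{s\}$, $d=2r+1$ and $\varepsilon=1/(10(d+1))$. Let $\Delta=\{\pi\in\mathbb R_+^J:|\pi|=1\}$. For $\pi\in\mathbb R_+^J\setminus\{0\}$, define in the coordinates $(T,T',s)$
$$S(\pi)=(\pi_{T'},-\pi_T,0)/|\pi|.$$
Then $\pi\cdot S(\pi)=0$. For $b\in J$, put
$$E_b(\pi)=e^{-\varepsilon S_b(\pi)}\prod_{j\in J}(\pi_j+|\pi|)^{\alpha_{bj}},\qquad \alpha_{bj}=\frac{1+[b=j]}{d+1}.$$

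**Lemma 5.** *Each $E_b$ is concave and homogeneous of degree one. On $\Delta$ we have $E_b>1/2$, $0<\partial_j\log E_b<2$, and*
$$\sum_b\pi_b\nabla\log E_b(\pi)=\mathbf1+\varepsilon S(\pi).\tag{3}$$

*Proof.* Homogeneity holds because $\sum_j\alpha_{bj}=1$. On $\Delta$ we have $E_b\ge e^{-\varepsilon}>1/2$, and
$$\partial_j\log E_b=\sum_h\alpha_{bh}\frac{1+[h=j]}{1+\pi_h}-\varepsilon\,\partial_jS_b .$$
The sum lies in $[1/2,3/2]$ and $|\partial_jS_b|\le1$. This gives the derivative bounds.

Since $\sum_b\pi_b\alpha_{bj}=(\pi_j+|\pi|)/(d+1)$, the products contribute $\mathbf1$ to the left side of (3). Differentiating $\pi\cdot S=0$ gives $\sum_b\pi_b\nabla S_b=-S$. This proves (3).

By homogeneity, it suffices to check concavity on $\Delta$. Take a direction $\xi\ne0$ with $\sum_j\xi_j=0$. Put $t_j=\xi_j/(1+\pi_j)$ and $\tau=\max_j|t_j|$. The $t_j$ take both signs, so two of them differ by at least $\tau$. Their variance under the weights $\alpha_{bj}$ is therefore at least $\tau^2/(2(d+1))=5\varepsilon\tau^2$.

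On $\Delta$ the function $S_b$ is linear, and its derivative $\sigma$ along $\xi$ satisfies $|\sigma|\le2\tau$. Hence, along $\xi$,
$$\frac{E_b''}{E_b}=-\operatorname{Var}(t)-2\varepsilon\sigma\sum_j\alpha_{bj}t_j+\varepsilon^2\sigma^2\le(-5\varepsilon+4\varepsilon+4\varepsilon^2)\tau^2<0.\qquad\square$$

Let $\gamma_b$ be the bundle with one unit of each good of $J$ other than $b$. Define
$$U_b(a)=\min_{\pi\in\Delta}\frac{\pi\cdot a}{E_b(\pi)},\qquad W_b(a)=\max\{2\tau+U_b(a-\tau\gamma_b):0\le\tau\le1,\ \tau\gamma_b\le a\}.$$
Both functions are continuous, concave and nondecreasing. They increase strictly when all coordinates increase. So $W_b$ is admissible.

For $\pi\in\Delta$ and an income $I>0$, put $\tau_b=\min(1,I/(1-\pi_b))$, with $\tau_b=1$ if $\pi_b=1$. Let
$$c_b(\pi,I)=\tau_b\gamma_b+\big(I-\tau_b(1-\pi_b)\big)\nabla\log E_b(\pi),\qquad C(\pi,I)=\sum_bc_b(\pi,I)-d\,\mathbf1 .$$

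**Lemma 6.** *The set $D_{W_b}(\pi,I)$ consists of the bundles $c_b(\pi,I)$ plus arbitrary amounts of zero-priced goods. Moreover:*

- (i) $C(\pi,1)=\varepsilon S(\pi)$;
- (ii) *every coordinate of $C(\pi,I)-C(\pi,1)$ is positive if $I>1$ and negative if $I<1$;*
- (iii) $C(\pi,I)\ge C(\pi,1)-2d(1-I)\mathbf1$ *for* $1/2\le I\le1$.

*Proof.* Concavity and homogeneity give $\pi'\cdot\nabla E_b(\pi)\ge E_b(\pi')$, with equality at $\pi'=\pi$. So $U_b(\nabla E_b(\pi))=1$.

Suppose $a$ is affordable, $\tau\in[0,1]$ and $\tau\gamma_b\le a$. Then $\tau\le\tau_b$ and
$$2\tau+U_b(a-\tau\gamma_b)\le2\tau+\frac{I-\tau(1-\pi_b)}{E_b(\pi)} .$$
The right side is strictly increasing in $\tau$, because $E_b>1/2$. The bundle $c_b$ costs $I$ and attains the value at $\tau_b$. So $c_b$ is optimal, and it remains optimal when free goods are added.

Conversely, let $a$ be optimal. Then its maximizing $\tau$ equals $\tau_b$. Put $a'=a-\tau_b\gamma_b$ and $\lambda=(I-\tau_b(1-\pi_b))/E_b(\pi)$. We have $U_b(a')=\lambda$ and $\pi\cdot a'=\lambda E_b(\pi)$. Thus $\pi$ minimizes $\pi'\mapsto\pi'\cdot a'-\lambda E_b(\pi')$ on the orthant. The first-order conditions give $a'\ge\lambda\nabla E_b(\pi)$, with equality where $\pi_j>0$.

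Statement (i) follows from (3) and $\sum_b\gamma_b=(d-1)\mathbf1$.

The map $I\mapsto c_b(\pi,I)$ is continuous. Its slope is $\gamma_b/(1-\pi_b)$ for $I<1-\pi_b$, and $\nabla\log E_b(\pi)$ for $I>1-\pi_b$. All coordinates of these slopes are nonnegative, and they are at most $2$ when $I\ge1/2$. For any $b$ with $\pi_b>0$, the slope near $I=1$ is positive in every coordinate. This proves (ii) and (iii). $\square$

### 3.3 The household

Put $R=2\bar B+4r$ and $\Lambda=R/\varepsilon$. The household $\mathcal H_i$ contains the main buyer and one broker for each $b\in J$. Broker $b$ has utility $W_b(a/\Lambda)$ and budget $\Lambda R$. The internal goods are $T'\cup\{s\}$, and the household supplies $d\Lambda$ units of each good in $J$.

By (L), a buyer takes a good outside the domain of her utility only if it is free. Discarding such goods preserves optimality and clearing, so we assume they are discarded.

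In a state at $P$, let $\rho$ be the price vector on $J$. Then $\rho_T=P_T$, and $\rho\ne0$ by (L). Put $\pi=\rho/|\rho|$ and $I=R/|\rho|$. By Lemma 6, the brokers' demand minus the household's supply equals $\Lambda C(\pi,I)$ plus zero-priced goods. Also
$$\Lambda C(\pi,1)=I\,(\rho_{T'},-P_T,0).\tag{4}$$

**Lemma 7.**

- (a) *If $|P|\le\bar B$, $z\in Z_i(P)$ and $z\le\mathbf1$, then $z\in Z_{\mathcal H_i}(P)$.*
- (b) *In any state with net demand $\zeta$, the number $\delta=B_i-P\cdot\zeta$ is nonnegative. If $\delta\le\bar B$, then $\zeta_j\ge\rho_{j'}/2-\delta/\bar B$ for all $j\in T$.*
- (c) *Suppose a state has $|P|\le\bar B$ and $\rho_{T'}\le4\cdot\mathbf1$. Let $a$ be the main buyer's bundle and put $z=(a_O,\rho_{T'})$. Then $z\in Z_i(P)$ and $z\le\zeta$, with equality where $P_j>0$.*

*Proof.* (a) Take $\rho=(P_T,z_T,R-|P_T|-|z_T|)$, so that $I=1$. Give broker $b$ the bundle $\Lambda c_b(\pi,1)$. Give the main buyer $(z_O,P_T)$, which is optimal by (2). By (4), the internal goods clear and the net demand is $z$.

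(b) The good $s$ is not overdemanded, so Lemma 6(i) and (ii) give $I\le1$. All budgets are spent and the internal goods clear, so $B_i+d\Lambda R=P\cdot\zeta+d\Lambda|\rho|$. Hence
$$\delta=d\Lambda(|\rho|-R)\ge d\Lambda R(1-I)\ge0 .$$
If $\delta\le\bar B$, this gives $I\ge1/2$. Lemma 6(iii) and (4) then yield
$$\zeta_j\ge I\rho_{j'}-2d\Lambda(1-I)\ge\rho_{j'}/2-2\delta/R\ge\rho_{j'}/2-\delta/\bar B .$$

(c) Since $|\rho|\ge R$, we have $\rho_s\ge R-\bar B-4r>0$. So $s$ is sold exactly, and Lemma 6(ii) forces $I=1$. By (4), $\zeta_T\ge\rho_{T'}$, with equality where $P_j>0$. Also $\zeta_O=a_O$.

Clearing of $T'$ gives $a_{T'}\le P_T$, with equality where $\rho_{j'}>0$. Thus $(a_O,P_T)$ costs the same as $a$ and is at least as good. It is therefore optimal, and (2) gives $z\in Z_i(P)$. $\square$

*Proof of Theorem 1.* Part 1 follows from (1) and Lemma 7(a).

For part 2, an equilibrium of $\mathcal F$ gives a state of each household, with $\sum_i\zeta_i\le\mathbf1$ and $P\cdot\sum_i\zeta_i=|P|$. So $\sum_i\delta_i=B-|P|$. Each $\delta_i$ is nonnegative, so $|P|\le\bar B$ and $\sum_i\delta_i\le\bar B$. Summing Lemma 7(b) over the households gives
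$$\tfrac12\sum_i\rho^i_{j'}\le\sum_i\zeta_{ij}+1\le2\qquad(j\in T).$$
Hence Lemma 7(c) applies to every household, and the resulting vectors $z_i$ satisfy (1).

For part 3, note that $|P|\le N\le\bar B$. One inclusion is Lemma 7(a). For the other, a net demand $\zeta\in[0,1]^G$ has $\delta\le B_i\le\bar B$. Then Lemma 7(b) gives $\rho_{T'}\le4\cdot\mathbf1$, and Lemma 7(c) gives $\zeta\in Z_i(P)$. $\square$

**Remark.** The construction also works with $T=M$ when $m>k$, with $r$ replaced by $m$. If the $u_i$ are concave, all buyers are then concave and admissible. So $\mathcal F$ has an equilibrium by [AD], and the equilibrium in Theorem 4 exists.

## 4. Proof of Theorem 2

The proof is a dimension count, in the spirit of Debreu's bound on the number of consumers needed to generate an excess demand function [De].

**The agent.** Let $c=\min(|k-m|,2)$. Pair $r$ private goods with $r$ public goods. On the larger side, choose a further good $0$ if $c\ge1$, and another good $*$ if $c=2$. The agent has budget $1$ and utility
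$$u=\sum_{j=1}^r\min(x_j,y_j)+a_0+\min(a_*,1),$$
where terms for absent goods are omitted.

**A family of optimal choices.** Let $\Omega$ be the following set of pairs $\omega=(t,p)$:

- $p\in(0,1)^r$;
- $t\gg0$ is indexed by $1,\dots,r$, and also by $0$ if $c\ge1$;
- $|t|=1$ if $c\le1$, and $|t|<1$ if $c=2$.

Then $\dim\Omega=2r-1+c$. To $\omega$ associate these quantities and prices:

| good | private $j\le r$ | public $j\le r$ | $0$ | $*$ |
|---|---|---|---|---|
| quantity | $t_j$ | $t_j$ | $t_0$ | $1$ |
| price | $p_j$ | $1-p_j$ | $1$ | $1-\lvert t\rvert$ |

On all other goods put $P_j=1$ and $z_j=0$. The bundle costs $1$. It is optimal, because each unit of utility costs $1$, except for the cheaper unit from $*$, which is bought in full. We obtain $P(\omega)\in(0,1]^G$ and $z(\omega)\in Z(P(\omega))\cap[0,1]^G$.

Take $\omega,\omega'\in\Omega$, with associated vectors $P,z$ and $P',z'$. The table gives
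$$(P-P')\cdot(z-z')=0.\tag{5}$$
We claim also that
$$z\in Z(P')\implies\omega=\omega'.\tag{6}$$
Suppose $z\in Z(P')$. Then the agent optimally buys $t_j$ of private good $j$ at price $p_j'$, and $t_j'$ of public good $j$ at price $1-p_j$. Both prices are positive, so $t_j=t_j'$ for $1\le j\le r$.

All pairs, and good $0$ if present, are bought in positive amounts. So they have a common cost $\lambda=p_j'+1-p_j$ per unit of utility. We have $\lambda=1$, by the budget identity if $c=0$ and by the price of good $0$ otherwise. Hence $p=p'$. Finally $|t|=|t'|$, by definition if $c\le1$ and by the budget identity if $c=2$. This proves (6).

**Utility levels determine $\omega$.** Let $\mathcal H$ represent the agent and have $h$ buyers. For each $\omega$, choose a state at $P(\omega)$ with net demand $z(\omega)$. Let $v(\omega)\in\mathbb R^h$ list the buyers' utilities in that state. We show that $v$ is injective.

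Suppose $v(\omega)=v(\omega')$. Let $\Pi,\Pi'$ be the full price vectors of the two states, and let $a_b,a_b'$ be the bundles. Let $e\ge0$ be the vector of unsold internal goods in the first state. Then
$$P'\cdot(z-z')=\sum_b\Pi'\cdot(a_b-a_b')+\Pi'\cdot e .$$
By (L), every term on the right is nonnegative. Symmetrically, $P\cdot(z'-z)\ge0$. By (5) these two quantities sum to zero, so every term vanishes.

Thus each $a_b$ is affordable at $\Pi'$, and hence optimal there, and $\Pi'\cdot e=0$. So the bundles $a_b$ with the prices $\Pi'$ form a state at $P'$ with net demand $z$. Representation gives $z\in Z(P')$, and (6) gives $\omega=\omega'$.

If $\mathcal H$ is tame, definable choice lets us take $v$ definable. A definable injection preserves dimension [vdD, Chapters 4 and 6]. Hence $h\ge\dim\Omega=2r-1+c$. $\square$

Tameness is used only in the last step. By invariance of domain, it is enough that $v$ can be chosen continuous on some nonempty relatively open subset of $\Omega$.

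## 5. Proof of Theorem 3

By homogeneity, $w(x,q)$ works for budget $1$ if and only if $w(x/\beta,q)$ works for budget $\beta$. So assume $\beta=1$.

### 5.1 Sufficiency for one good of each type

Write $\Pi=(A,Y)$ and $\xi=(X,Q)$, and let
$$\Gamma=\{(\Pi,\xi):(X,Y)\in D_F((A,Q),1)\}.$$
This set is closed, since $F$ is continuous and the budget is positive. We construct an admissible $\Psi$ whose demand has graph $\Gamma$.

**Step 1: the price field.** By homogeneity, $(\Pi,\xi)\in\Gamma$ if and only if $(X,Y)$ maximizes $\log F(X,Y)-AX-QY$. Monotonicity of supergradients gives
$$(\Pi-\Pi')\cdot(\xi-\xi')\le0\quad\text{for }(\Pi,\xi),(\Pi',\xi')\in\Gamma.\tag{7}$$

For each $\xi\gg0$ there is exactly one $\Pi=V(\xi)$ with $(\Pi,\xi)\in\Gamma$. To see this, note that $Y$ must maximize $\log F(X,Y)-QY$. A maximizer exists because $F$ grows at most linearly. It is unique because a concave function cannot equal a positive multiple of $e^{QY}$ on an interval. Any supergradient $A$ of the concave nondecreasing function $X\mapsto\max_Y(\log F-QY)$ completes the pair, and the identity $AX+QY=1$ determines $A$. Symmetrically, each $\Pi\gg0$ has exactly one partner $\xi$.

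The set $\Gamma$ is invariant under $(A,Y,X,Q)\mapsto(A/\lambda,\lambda Y,\lambda X,Q/\lambda)$. So $QY=\sigma(\ell)\in[0,1]$ depends only on $\ell=\log(XQ)$, and
$$V(\xi)=\big((1-\sigma)/X,\ \sigma/Q\big).$$
By (7), both $e^{-\ell}\sigma$ and $e^{-\ell}(1-\sigma)$ are nonincreasing. Hence $|\sigma(\ell+h)-\sigma(\ell)|\le e^h-1$ for $h>0$, so $\sigma$ is $1$-Lipschitz.

**Step 2: the utility.** With $t=\log(X/Q)$,
$$2\,V\cdot d\xi=d\ell-(2\sigma(\ell)-1)\,dt .$$
Let $\phi_t$ be the flow of the Lipschitz equation $d\ell/dt=2\sigma(\ell)-1$. For $\xi\gg0$, define the continuous function
$$\Psi(\xi)=\exp\phi_{-t}(\ell).$$
It has the following property along $C^1$ paths in the open quadrant.

**(∗)** If $V\cdot\dot\xi\ge0$ along the path, then $\Psi$ is nondecreasing along it. If $V\cdot\dot\xi>0$, then $\Psi$ is strictly increasing.

Indeed, start at any point $(\ell_0,t_0)$ of the path and put $e=\ell-\phi_{t-t_0}(\ell_0)$. Then $e$ starts at $0$ and satisfies $\dot e=2V\cdot\dot\xi+\kappa e$ with $\kappa$ bounded. So $e$ stays nonnegative, respectively becomes positive. Each $\phi_t$ is strictly increasing, which gives (∗).

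Since $V\ge0$ and $V\neq0$, the function $\Psi$ is nondecreasing, and it increases strictly when both coordinates increase.

**Step 3: the boundary.** Extend $\Psi$ by $\Psi(\xi)=\inf_{\xi'\gg\xi}\Psi(\xi')$. The extension is nonnegative, nondecreasing, locally nonsatiated and upper semicontinuous. It is continuous at the origin, because $\Psi(\eta,\eta)=\eta^2$.

By monotonicity, $\Psi$ is continuous at $(0,Q)$ whenever $Q>0$ is a continuity point of the monotone function $\Psi(0,\cdot)$. Such points exist. By the flow property, $\Psi(\lambda X,Q/\lambda)=h_\lambda(\Psi(X,Q))$ for an increasing homeomorphism $h_\lambda$ of $[0,\infty)$. So continuity at one point of the open half-axis gives continuity at all of its points. The other axis is treated in the same way. Thus $\Psi$ is continuous.

**Step 4: points of $\Gamma$ are demands.** Let $(\Pi,\xi)\in\Gamma$, and let $\xi'\gg0$ satisfy $\Pi\cdot\xi'\le1$. Put $\xi_\lambda=\xi+\lambda(\xi'-\xi)$. For $0<\lambda\le1$, (7) gives
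$$V(\xi_\lambda)\cdot(\xi'-\xi)\le\Pi\cdot(\xi'-\xi)\le0 .$$
By (∗) and continuity, $\Psi(\xi')\le\Psi(\xi)$. Such $\xi'$ are dense in the budget set, so $\xi\in D_\Psi(\Pi,1)$.

In particular, each $\xi\gg0$ maximizes $\Psi$ on a budget set whose budget line passes through $\xi$. Any segment through $\xi$ has an endpoint in that budget set. So $\Psi$ is quasi-concave on the open quadrant, and by continuity everywhere.

**Step 5: demands lie in $\Gamma$.** Let $\xi\in D_\Psi(\Pi,1)$, so that $\Pi\cdot\xi=1$. The following cases are exhaustive.

- Suppose $\xi\gg0$. If $\Pi\ne V(\xi)$, these two vectors are linearly independent. Then some direction $\eta$ has $\Pi\cdot\eta<0<V(\xi)\cdot\eta$, and (∗) contradicts optimality.
- Suppose $\Pi\gg0$, and let $\xi'$ be its partner in $\Gamma$. If $\xi\neq\xi'$, their midpoint is strictly positive and optimal. By the first case it is a second partner of $\Pi$, which is impossible.
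- Suppose $A=0$. Then $Q>0$, and $\xi+(\eta,0)$ is strictly positive and optimal for all $\eta>0$. The first case and closedness give $(\Pi,\xi)\in\Gamma$. The case $Y=0$ is symmetric.

### 5.2 Sufficiency in general

For homogeneous $f$, let $f^\circ(p)=\inf\{p\cdot x:f(x)\ge1\}$ be its unit cost function. By standard cost duality, $f^\circ$ is homogeneous, $p\cdot x\ge f^\circ(p)f(x)$, and $f^{\circ\circ}=f$. Define
$$w(x,q)=\Psi\big(f(x),g^\circ(q)\big).$$
This utility is admissible.

Consider an agent with utility $F(f,g)$ facing prices $(p,q)$. Every affordable bundle gives an aggregate pair that is affordable at $(f^\circ(p),g^\circ(q))$. Conversely, every aggregate pair that costs less than $1$ is attained by an affordable bundle. By continuity, the two problems have the same supremum. Hence $z\in Z(P)$ if and only if $P\cdot z\le1$ and
$$\big((f^\circ(p),g(y)),\ (f(x),g^\circ(q))\big)\in\Gamma .$$
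Apply the same argument to $w$ at prices $(p,y)$, using $g^{\circ\circ}=g$ and Section 5.1. It gives the same criterion for $z\in D_w(P,1)$. This proves part 1.

**Example.** For a linear utility $u=a\cdot x+c\cdot y$ with $a,c\ne0$, put $X=a\cdot x$ and $Q=\min_{c_j>0}q_j/c_j$. Up to an increasing transformation, $w=X/Q-1/(2Q^2)$ when $XQ\le1$, and $w=X^2/2$ when $XQ\ge1$.

### 5.3 Necessity

We combine Ville's cycle argument [HR] with Leontief's separability criterion [Le].

Let $\varphi=\log u$. Each $(x,y)\gg0$ is demanded at the prices $(\varphi_x,\varphi_y)$. So $z=(x,\varphi_y)$ lies in $D_w(P,1)$ for $P=(\varphi_x,y)$. Consider the one-form $\theta=P\cdot dz$ on the open orthant.

We claim that $\theta\wedge d\theta=0$. Otherwise $\theta$ restricts to a contact form on a small three-dimensional slice. By Darboux's theorem it equals $ds_3+s_1\,ds_2-s_2\,ds_1$ in local coordinates. So it is positive along a small circle.

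A fine subdivision of that circle gives a cyclic sequence with $P_{h+1}\cdot z_h<P_{h+1}\cdot z_{h+1}=1$. By (L), $w(z_h)<w(z_{h+1})$ all around the cycle, which is impossible. This proves the claim.

Let $C=\varphi_{xy}$ be the $k\times m$ matrix of mixed partial derivatives. Euler's identity for $\nabla\varphi$ gives $\theta=\theta_x\cdot dx+\theta_y\cdot dy$, where
$$\theta_x=\varphi_x+Cy=-\varphi_{xx}x,\qquad\theta_y=\varphi_{yy}y=-(\varphi_y+C^{\mathsf T}x).$$
Concavity of $u$ gives $x\cdot\theta_x\ge(x\cdot\varphi_x)^2>0$, so $\theta_x\ne0$. Likewise $\theta_y\ne0$. Also
$$d\theta=2\sum_{j,l}C_{jl}\,dy_l\wedge dx_j .$$
The $dx\wedge dx\wedge dy$ terms of $\theta\wedge d\theta=0$ show that each column of $C$ is a multiple of $\theta_x$. Then $\varphi_x=\theta_x-Cy$ is a nonzero multiple of $\theta_x$. So each column of $C$ is a multiple of $\varphi_x$. It follows that the form
$$\nu=\frac{\varphi_x\cdot dx}{x\cdot\varphi_x}$$
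does not depend on $y$.

The form $\nu$ is a multiple of an exact form in $x$, so $\nu\wedge d\nu=0$. It is invariant under scaling, and it takes the value $1$ on the radial vector field $E$. Cartan's formula gives $\iota_Ed\nu=0$. Contracting $\nu\wedge d\nu=0$ with $E$ then gives $d\nu=0$.

Thus $\nu=d\log f$ for a positive increasing $f$ of degree one with $f(\mathbf1)=1$. The level sets of $f$ are connected, and $u(\cdot,y)$ is constant on them. Hence $u(x,y)=u(f(x)\mathbf1,y)$. The same argument in $y$ gives
$$u(x,y)=F(f(x),g(y)),\qquad F(X,Y)=u(X\mathbf1,Y\mathbf1).$$
Since $u$ is concave and $F$ is strictly increasing on the open quadrant, $f$ and $g$ are quasi-concave. Being positive and of degree one, they are concave. They extend continuously to the closed orthants, and so does the identity. This proves part 2. $\square$

## 6. Proof of Theorem 4

The key inequality of [CCT] says that the left side of (8) below is nonnegative. We use their device of grouping goods by price ratio and obtain a quadratic remainder.

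**Lemma 8.** *Consider an agent as in Theorem 4, with budget $\beta$. Let $a,a^*$ be her demands at $\pi,\pi^*\gg0$. Put $b_j=\pi_ja_j$, $b_j^*=\pi_j^*a_j^*$ and $\kappa_j=\pi_j^*/\pi_j$. Then*
$$\pi^*\cdot a-\beta-\sum_jb_j^*\log\kappa_j\ \ge\ \frac1{4N}\sum_j(b_j+b_j^*)\big(1-\min(\kappa_j,1/\kappa_j)\big)^2.\tag{8}$$

*Proof.* The left side equals $\sum_j[b_j(\kappa_j-1)-b_j^*\log\kappa_j]$. We treat the goods with $\kappa_j>1$ and those with $\kappa_j<1$ separately.

- In the first case, list $1$ and the distinct ratios as $1=t_0<t_1<\cdots$, and put $S_h=\{j:\kappa_j\ge t_h\}$.
- In the second case, list them as $1=t_0>t_1>\cdots$, and put $S_h=\{j:\kappa_j\le t_h\}$.

Write $b(S)=\sum_{j\in S}b_j$. In either case, the contribution of these goods telescopes into $\sum_{h\ge1}g_h$, where
$$g_h=A_h(s_h-1)-A_h^*\log s_h,\qquad s_h=\frac{t_h}{t_{h-1}},\quad A_h=t_{h-1}b(S_h),\quad A_h^*=b^*(S_h).$$

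We claim that $A_h\ge A_h^*$ in the first case and $A_h\le A_h^*$ in the second. Consider the first case, and put $t=t_{h-1}$ and $S=S_h$. Let $\pi'$ equal $\pi^*/t$ on $S$ and $\pi$ elsewhere. Let $a'$ be the demand at $(\pi',\beta)$, which is also the demand at $(t\pi',t\beta)$.

We have $t\pi'\ge\pi^*$, with equality on $S$, and $t\ge1$. Gross substitutes and normality give $a'_j\ge a_j^*$ on $S$. We also have $\pi\le\pi'$, with equality off $S$, so $a_j\le a_j'$ off $S$. Since budgets are exhausted,
$$t\,b(S)\ge t\sum_{j\in S}\pi_j'a_j'\ge b^*(S).$$
In the second case all these inequalities are reversed. This proves the claim.

Let $\psi(s)=s-1-\log s$. Then
$$g_h=A_h\psi(s_h)+(A_h-A_h^*)\log s_h=A_h^*\psi(s_h)+(A_h-A_h^*)(s_h-1).$$
By the claim, $g_h\ge\max(A_h,A_h^*)\,\psi(s_h)$.

Put $\mu_h=\min(t_h,1/t_h)$. Taylor's theorem gives $\psi(s)\ge\frac12(1-\min(s,1/s))^2$, so $\psi(s_h)\ge(\mu_{h-1}-\mu_h)^2/(2\mu_{h-1}^2)$. Since $\mu_{h-1}^2\le\min(1,t_{h-1})$, we obtain
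$$g_h\ge\tfrac14\big(b(S_h)+b^*(S_h)\big)(\mu_{h-1}-\mu_h)^2 .$$
A good with $\kappa_j=t_l$ belongs to $S_1,\dots,S_l$, and $l\le N$. By Cauchy–Schwarz, $\sum_{h\le l}(\mu_{h-1}-\mu_h)^2\ge(1-\mu_l)^2/N$. Summing over the goods proves (8). $\square$

*Proof of Theorem 4.* Strict monotonicity gives $\pi_i^*\gg0$. With $0\log0=0$, define
$$\Phi_t=\sum_i\sum_{j\in K}b_{ij}^*\log\frac{b_{ij}^*}{b_{ij}^t}+\sum_{j\in M}y_j^*\log\frac{y_j^*}{y_j^t}.$$
This is a relative entropy between two vectors of total mass $B$, so $\Phi_t\ge0$. By the log-sum inequality,
$$\Phi_0\le\sum_i\sum_{j\in G}b_{ij}^*\log(b_{ij}^*/b_{ij}^0)\le B\log N .$$

For $j\in K$, we have $b_{ij}^{t+1}/b_{ij}^t=\pi_{ij}^t/p_j^t$ and $\sum_ib_{ij}^*=p_j^*$. For $j\in M$ with $y_j^*>0$, we have $\sum_iq_{ij}^*=1$, so Jensen's inequality gives
$$\log\frac{y_j^{t+1}}{y_j^t}=\log\sum_i\pi_{ij}^t\ge\sum_iq_{ij}^*\log\frac{\pi_{ij}^t}{q_{ij}^*}.$$
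Combining these facts with Lemma 8,
$$\begin{aligned}\Phi_t-\Phi_{t+1}&\ge\sum_i\sum_{j\in G}b_{ij}^*\log\frac{\pi_{ij}^t}{\pi_{ij}^*}+\sum_{j\in K}p_j^*\log\frac{p_j^*}{p_j^t}\\&\ge\frac B{4N}\mathcal E_t+B-\sum_i\pi_i^*\cdot a_i^t+\sum_{j\in K}p_j^*\log\frac{p_j^*}{p_j^t}.\end{aligned}$$
Since $\sum_ix_i^t=\mathbf1$ and $\sum_iq_i^*\le\mathbf1$,
$$\sum_i\pi_i^*\cdot a_i^t\le|p^*|+|y^t|=|p^*|+B-|p^t|.$$
Substituting and summing over $t$ proves the stated bound. Every summand in that bound is nonnegative, so $\mathcal E_t\to0$.

It remains to show $a_i^t\to a_i^*$. Fix $i$ and drop it from the vectors. The bundles $a^t$ are bounded. Take any subsequence along which $a^t\to\bar a$ and $\pi^t\to\bar\pi\in[0,\infty]^G$.

Suppose $\bar\pi_j=0$, and let $e_j$ be the $j$-th unit vector. The cost of $a^t+e_j$ at $\pi^t$ tends to $B_i$. Scaling this bundle down to the budget and using the optimality of $a^t$ gives $u_i(\bar a)\ge u_i(\bar a+e_j)$. This contradicts strict monotonicity, so $\bar\pi\gg0$.

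Now $\mathcal E_t\to0$ forces $\bar\pi_j=\pi_j^*$ whenever $\bar a_j>0$ or $a_j^*>0$. The first case gives $\pi^*\cdot\bar a\le B_i$. The second gives $\pi^t\cdot a^*\to B_i$, and hence $u_i(\bar a)\ge u_i(a^*)$. So $\bar a$ is optimal at $\pi^*$, and strict concavity gives $\bar a=a^*$. $\square$

## 7. Limitations

A gap of one to three buyers remains between Theorems 1 and 2. Theorem 2 concerns agent-by-agent reductions that keep $(p,y)$ as the prices on $G$. Theorem 1 is an equivalence of exact equilibria. Its Fisher utilities are not homogeneous, so it does not by itself give a polynomial-time algorithm. I do not know whether the factor $N$ in Theorem 4 is necessary.
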